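\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}

\begin{document}

\title{A short proof of Sapir's conditions for non-finitely based monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of O.~Sapir that lists eight sufficient conditions under which a monoid is non-finitely based. The proof rests on one observation. Suppose that $\bU\approx\bV$ is a substitution instance of a $k$-variable identity of a monoid. Then, with at most $k$ exceptions for the variable $a$, replacing every subword $ab$ by $asb$ on both sides produces another identity of the monoid. This removes the need to analyze the words that can be mapped onto $\bU$. The same observation gives short proofs of the other three new conditions in Sapir's article and of her version of Perkins' condition.
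\end{abstract}

\section{Introduction}

A monoid is {\em finitely based} (FB) when finitely many of its identities imply all the others, and {\em non-finitely based} (NFB) when they do not. A non-empty word $\bu$ is an {\em isoterm} for a monoid $S$ if $\bu\approx\bv$ holds in $S$ only for $\bv=\bu$. P.~Perkins \cite{P} obtained the first finite NFB semigroups by playing a few isoterms against an infinite series of identities. Many later arguments, for instance those in \cite{MJ,JS}, follow this pattern.

In \cite{OS}, O.~Sapir developed a general method for such arguments and derived eleven new sufficient conditions from it. Eight of them form the main theorem of that article, \cite[Theorem 4.4]{OS}, which is Theorem \ref{main} below. As she explains, the first of the eight is implicit in the work of J.~Isbell \cite{Is} and L.~Shneerson \cite{Sh}. The theorem is used in the descriptions of finitely based words and sets of words in \cite{OS1,OS2}.

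The proof in \cite{OS} considers one step $\Theta(\bu)\approx\Theta(\bv)$ of a derivation, where $\bu\approx\bv$ has few variables. Selected occurrences of variables are pulled back from $\Theta(\bu)$ to $\bu$, matched with occurrences in $\bv$, and pushed forward to $\Theta(\bv)$. This requires a calculus of maps between sets of occurrences, two transfer lemmas, and, for each condition, an analysis of the possible preimages of the selected variables. We know of no later proof of the theorem. The closest later arguments are those of Sapir \cite{OS3} and of S.~Gusev, O.~Sapir and M.~Volkov \cite[Proposition 6]{GSV}, which also proceed by analyzing $\bu$. The argument in \cite{GSV} is brief, but it assumes that all sparse words (see Section \ref{sec:iso}) are isoterms, and this is not among our hypotheses.

We never examine $\bu$ or $\bv$. Instead, we change $\Theta$ so that a new variable appears in the middle of $\Theta(\bu)$ (Lemma \ref{insert}). The hypotheses on isoterms can then be applied directly to the resulting identity, by deleting variables. The counting behind Lemma \ref{insert} is not new: a similar count is used in \cite{GSV,OS,OS3} to find a variable that occurs only once in $\bu$. The facts in Section \ref{sec:iso} are known, and most of the invariants in Sections \ref{sec:main} and \ref{sec:more} are taken or adapted from \cite{OS}. Our contribution is to turn the count into a rule for producing identities, and to show that this rule replaces all the work with preimages.

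Sections \ref{sec:method}--\ref{sec:main} contain the complete proof of the main theorem. Apart from the completeness theorem of equational logic, no outside result is used. Section \ref{sec:more} is not needed for that proof. It treats the four remaining sufficient conditions for monoids in \cite{OS}.

\section{A method for inserting a variable into an identity}\label{sec:method}

Words are elements of the free monoid $\mathfrak A^*$ over a countably infinite set of variables, and substitutions are endomorphisms of $\mathfrak A^*$. Fix a monoid $S$, and write $\bu\sim\bv$ if $S$ satisfies $\bu\approx\bv$. A variable is {\em linear} in a word if it occurs there exactly once. The word $\bu(\mathfrak X)$ is what remains of $\bu$ after erasing the variables outside the set $\mathfrak X$, and we say that $\bu$ {\em deletes to} $\bu(\mathfrak X)$. Since $S$ is a monoid, $\bu\sim\bv$ implies $\bu(\mathfrak X)\sim\bv(\mathfrak X)$. Hence:
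\begin{quote}
if $\bu\sim\bv$ and either $\bu(\mathfrak X)$ or $\bv(\mathfrak X)$ is an isoterm, then $\bu(\mathfrak X)=\bv(\mathfrak X)$.
\end{quote}
We use this without reference. We also use the fact that isoterms remain isoterms after renaming variables or passing to non-empty subwords.

If a variable $z$ occurs on only one side of an identity of $S$, then $z^r\sim1$ for some $r>0$, and so $\bw\sim\bw z^r$ for every word $\bw$. This is impossible if $S$ has an isoterm, and it contradicts the hypotheses of every theorem below. We therefore assume that $\sim$-related words contain the same variables.

Call an identity $\bU\approx\bV$ {\em $k$-short} if $\bU=\Theta(\bu)$ and $\bV=\Theta(\bv)$ for some substitution $\Theta$ and some identity $\bu\approx\bv$ of $S$ in at most $k$ variables. A $k$-short identity holds in $S$, and it stays $k$-short when variables are deleted from it. The next fact is the usual starting point of syntactic arguments; see \cite[Section 4]{MV} or \cite[Fact 2.1]{OS}.

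\begin{fact}\label{step}
If $S$ is FB, then there is a number $k$ for which the following holds. Whenever $\bU_0\sim\bV_0$ and $P$ is a property that $\bU_0$ has and $\bV_0$ lacks, there is a $k$-short identity $\bU\approx\bV$ such that $\bU\sim\bV\sim\bU_0$, the word $\bU$ has $P$, and the word $\bV$ lacks $P$.
\end{fact}

\begin{proof}
Let a finite basis of $S$ involve $k-2$ variables. Each step of a derivation of $\bU_0\approx\bV_0$ has the form $\bA\Theta(\bu)\bB\approx\bA\Theta(\bv)\bB$, where $\bu\approx\bv$ or $\bv\approx\bu$ is in the basis. This step is $k$-short, being an instance of $p\bu q\approx p\bv q$ with new variables $p,q$. Take the first step at which $P$ is lost.
\end{proof}

\begin{lemma}\label{insert}
Let $\bU\approx\bV$ be $k$-short, let $s$ be a new variable, and let $a_1b_1,\dots,a_{k+1}b_{k+1}$ be two-letter words with pairwise distinct first letters. Then for some $i$, the identity $\bU'\approx\bV'$ obtained by putting $s$ in the middle of every occurrence of $a_ib_i$ in $\bU$ and $\bV$ is $k$-short. In particular, $\bU'\sim\bV'$.
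\end{lemma}

\begin{proof}
Write $\bU=\Theta(\bu)$ and $\bV=\Theta(\bv)$ as in the definition. There are at most $k$ words $\Theta(z)$ with $z$ occurring in $\bu\bv$, so some $a_i$ is the last letter of none of them. Then every occurrence of $a_ib_i$ in $\Theta(\bu)$ or $\Theta(\bv)$ lies inside one factor $\Theta(z)$. Let $\Theta'(z)$ be the result of the insertion in $\Theta(z)$. Then $\bU'=\Theta'(\bu)$ and $\bV'=\Theta'(\bv)$.
\end{proof}

When we apply Lemma \ref{insert}, we say that we {\em insert $s$} into one of the words $a_ib_i$. To insert $s$ into a long subword $\bA$ of $\bU$ without repeated variables means to apply the lemma to the two-letter subwords of $\bA$. In all our applications each word $a_ib_i$ occurs exactly once in $\bU$, so $s$ is linear in $\bU'$. Since $\bU'\approx\bV'$ is $k$-short, we may go on to insert a second variable, and we denote the result by $\bU'\approx\bV'$ as well. Deleting the inserted variables gives back $\bU\approx\bV$.

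\section{Two facts about isoterms}\label{sec:iso}

We keep the notation of \cite{OS}:
\[
[Xn]=x_1x_2\dots x_n,\qquad [nX]=x_n\dots x_2x_1,\qquad [XYn]=x_1y_1\dots x_ny_n.
\]
Several letters $t$ in one word stand for distinct linear variables. The words $\bw^t$ and ${}^t\bw$ arise from $\bw$ by placing a new linear variable after, respectively before, every letter. Thus $[Zn]^t=z_1t_1\dots z_nt_n$. We write $W\preceq W'$ if the words in $W'$ are isoterms for every monoid for which the words in $W$ are isoterms.

Both facts below are known (compare \cite[Section 3]{OS}). We include proofs to keep the argument self-contained.

\begin{fact}\label{small}
{\rm (i)} $xyyx\preceq[Yn][nY]$ and $xxyy\preceq y_1^2\dots y_n^2$.

{\rm (ii)} $\{xxt,txx\}\preceq xtx$.

{\rm (iii)} $xtx\preceq\{xt_1xt_2,\ t_1xt_2x\}$.

{\rm (iv)} $xt_1xyt_2y\preceq xt_1yxt_2y$.
\end{fact}

\begin{proof}
(i) A word is determined by its deletions to pairs of variables.

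(ii) Since $xx$ and $t$ are isoterms, a word $\sim$-related to $xtx$ is $xtx$, $xxt$ or $txx$. The last two are isoterms.

(iii) If $\bw\sim xt_1xt_2$, then $\bw$ deletes to $xt_1x$ and to $t_1t_2$, but not to the isoterm $xt_2x$. So $\bw=xt_1xt_2$. The other word is dual.

(iv) If $\bw\sim xt_1yxt_2y$, then by (iii) the word $\bw$ deletes to $xt_1xt_2$ and to $t_1yt_2y$. Apart from $xt_1yxt_2y$, the only such word is the isoterm $xt_1xyt_2y$.
\end{proof}

As in \cite{GSV}, a word is {\em sparse} if any two occurrences of the same variable have a linear variable between them.

\begin{fact}\label{sparse}
Let $xtx$ be an isoterm for $S$, and let $\bw$ be a sparse word in which every variable occurs at most twice. Suppose that whenever two non-linear variables $a,b$ are adjacent in $\bw$, the word $\bw$ deletes to an isoterm containing $a$ and $b$. Then $\bw$ is an isoterm for $S$.
\end{fact}

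\begin{proof}
The assumption on $a,b$ also holds when one of them, say $b$, is linear. Indeed, $\bw$ then deletes to one of $ab$, $ba$, $aba$, $atab$, $bata$, and these are isoterms by Fact \ref{small}(iii). So if $\bw\sim\bv$, then $\bw(a,b)=\bv(a,b)$ for all variables $a,b$ adjacent in $\bw$. Thus every variable occurs equally often in $\bw$ and $\bv$, and any two consecutive occurrences in $\bw$ keep their order in $\bv$. Hence $\bv=\bw$.
\end{proof}

\section{Proof of the eight sufficient conditions}\label{sec:main}

\begin{table}[htb]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
 & set of words $W$ & identity $\bU_n\approx\bV_n$\\
\hline
1 & $xyyx$ & $xx[Yn][nY]\approx[Yn][nY]xx$\\
\hline
2 & $yxxty$, $ytxxy$ & $[Zn]^t\,yxx[Zn]y\approx[Zn]^t\,xxy[Zn]y$\\
\hline
3 & $xtxyty$ & $[ZPn]^t\,x[ZQn]xy[PRn]y\ {}^t[QRn]$\\
 & & $\quad\approx[ZPn]^t\,x[ZQn]yx[PRn]y\ {}^t[QRn]$\\
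\hline
4 & $xxyy$, $xytytx$ & $xytyz_1^2\dots z_n^2x\approx yxtyz_1^2\dots z_n^2x$\\
\hline
5 & $xtyxty$, $xytxy$, $xytyx$ & $xy[Zn]yxt[nZ]\approx yx[Zn]xyt[nZ]$\\
\hline
6 & $xtyxty$, $xytxy$, $xytyx$ & $xy[Zn]xyt[nZ]\approx yx[Zn]yxt[nZ]$\\
\hline
7 & $xtxyty$, $xyyx$ & $[Xn][nX][Yn][nY]\approx[Yn][nY][Xn][nX]$\\
\hline
8 & $xxyy$, $ytyx^dtx^{m-d}$, & $yt_1x^{m-1}yp_1^2\dots p_n^2zxt_2z$\\
 & $x^{m-d}tx^dyty$ (all $0<d<m$) & $\quad\approx yt_1x^myp_1^2\dots p_n^2zt_2z$\\
\hline
\end{tabular}
\caption{Sapir's eight conditions. In Row 8, $m>2$ is a fixed integer.}
\label{rows}
\end{table}

\begin{theorem}[{\cite[Theorem 4.4]{OS}}]\label{main}
Choose any row of Table \ref{rows}. Suppose that all words in $W$ are isoterms for a monoid $S$, and that $S$ satisfies $\bU_n\approx\bV_n$ for all $n>1$. Then $S$ is NFB.
\end{theorem}

\begin{proof}
Suppose that $S$ is FB. Take $k$ from Fact \ref{step}, and put $n=k+2$, or $n=k+m+2$ in Row 8. In each case we name a property $P$ that $\bU_n$ has and $\bV_n$ lacks. Fact \ref{step} provides a $k$-short identity $\bU\approx\bV$ with $\bU\sim\bV\sim\bU_n$, where $\bU$ has $P$ and $\bV$ lacks it. We reach a contradiction by showing that $\bV$ has $P$.

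\medskip
{\bf Row 1.} Every word $\sim$-related to $\bU_n$ contains $x$ twice and deletes to $[Yn][nY]$, by Fact \ref{small}(i). It deletes to neither of the isoterms $y_1xxy_1$ and $xy_ny_nx$. Let $P$ say that both occurrences of $x$ precede the second $y_n$.

The word $\bU$ ends with $[nY]$. Insert $s$ there. Then $\bU'(x,s)=xxs$ is an isoterm, so $\bV'(x,s)=xxs$. In $\bV'$ the variable $s$ is followed by some $y_i$, so both occurrences of $x$ in $\bV$ precede the last $y_1$. Since $\bV(x,y_1)\ne y_1xxy_1$, the word $\bV$ begins with $x$. Since $\bV(x,y_n)\ne xy_ny_nx$, it has $P$.

\medskip
{\bf Row 2.} Let $P$ say that the word deletes to $yxxy$. The words $xxt$, $txx$ and $xtx$ are isoterms, the last by Fact \ref{small}(ii). Hence $\bU=[Zn]^t\bA$, where $\bA$ is a rearrangement of $yxx[Zn]y$. Since $ytxxy$ is an isoterm, for each $i$ the word $\bU$ deletes to $z_it_ixxz_i$ but not to $z_it_iyyz_i$. Therefore $\bA=yxx\bB y$, where $\bB$ is a rearrangement of $[Zn]$.

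Insert $s$ into $\bB$. Then $\bU'(x,y,s)=yxxsy$ is an isoterm, so $\bV$ has $P$.

\medskip
{\bf Row 3.} Let $P$ say that the word equals $\bU_n$. Insert $s_1$ into $[ZQn]$ and $s_2$ into $[PRn]$. Then $\bU'$ is sparse. Along the subword $x[ZQn]xy[PRn]y$ of $\bU_n$, first and second occurrences alternate. So two adjacent occurrences of non-linear variables in $\bU'$ are always the second occurrence of some $a$ and the first occurrence of some $b$, in either order. Then $\bU'$ deletes to $atabtb$ or to $atbatb$, and both are isoterms by Fact \ref{small}(iv). The subword $xtx$ of $xtxyty$ is an isoterm too. By Fact \ref{sparse}, $\bV'=\bU'$, so $\bV$ has $P$.

\medskip
{\bf Row 4.} Let $P$ say that the word deletes to $xytyx$. By Fact \ref{small}(i), $\bU$ deletes to $y^2z_1^2\dots z_n^2$. It does not delete to the isoterm $xxz_nz_n$. Hence
\[
\bU=xytyz_1^2\dots z_{n-1}^2z_n\bA,\qquad \bA\in\{z_nx,\ xz_n\}.
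\]
Insert $s$ into one of the words $z_iz_{i+1}$. Then $\bU'(x,y,t,s)=xytysx$ is an isoterm, so $\bV$ has $P$.

\medskip
{\bf Rows 5 and 6.} Here $\bU_n=xy[Zn]abt[nZ]$ with $ab\in\{yx,xy\}$. Let $P$ say that the word equals $\bU_n$. Insert $s$ into $[Zn]$. Then $\bU'$ is sparse. Its adjacent pairs of non-linear variables are $\{x,y\}$, $\{y,z_1\}$, $\{z_i,z_{i+1}\}$ and $\{z_n,a\}$. For these pairs, $\bU'$ deletes respectively to
\[
xysab,\qquad yz_1syz_1,\qquad z_iz_{i+1}tz_{i+1}z_i,\qquad asz_natz_n.
\]
Up to renaming, all these words belong to $W$. The subword $yty$ of $xytyx$ is an isoterm too. By Fact \ref{sparse}, $\bV'=\bU'$, so $\bV$ has $P$.

\medskip
{\bf Row 7.} Deleting $x_2,\dots,x_n$ turns the identities of this row into those of Row 1. So $S$ is NFB by Row 1, and the isoterm $xtxyty$ is not needed.

\medskip
{\bf Row 8.} Every word $\sim$-related to $\bU_n$ deletes to the isoterms $yt_1y$, $zt_2z$ and $y^2p_1^2\dots p_n^2z^2$. Let $P$ say that $x$ occurs $m$ times, some $x$ precedes the second $y$, and some $x$ follows the first $z$.

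Only $x$ can stand between the last $p_i$ and the first $p_{i+1}$ in $\bU$. So at least $n-1-m=k+1$ of the words $p_ip_{i+1}$ are subwords of $\bU$. Insert $s$ into one of them. By $P$, we have $\bU'(x,s)=x^dsx^{m-d}$ with $0<d<m$. This is a subword of a word in $W$, so $\bV'(x,s)=x^dsx^{m-d}$. If $\bV$ lacked $P$, then $\bV'$ would delete to one of
\[
yt_1yx^dsx^{m-d},\qquad x^dsx^{m-d}zt_2z.
\]
Both words are isoterms, and $\bU'$ deletes to neither because $\bU$ has $P$. So $\bV$ has $P$.
\end{proof}

\section{The other three conditions of Sapir and the condition of Perkins}\label{sec:more}

Each proof in this section follows the scheme of Theorem \ref{main}. We suppose that $S$ is FB, take $n$ large compared with $k$ and $m$, name a property $P$ that $\bU_n$ has and $\bV_n$ lacks, and let $\bU\approx\bV$ be the identity given by Fact \ref{step}. We write $x^+$ for an unspecified positive power of $x$.

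\begin{theorem}[{\cite[Theorem 2.7]{OS}}]
A monoid $S$ with the following properties is NFB.

{\rm (i)} $\bU_n=[Xn][Yn][nX][nY]\sim[Yn][Xn][nY][nX]=\bV_n$ for all large $n$.

{\rm (ii)} If $a+c>0$ and $x^atx^c\sim\bv$, then the first occurrences of $x$ and $t$ come in the same order in both words.

{\rm (iii)} If $a,c>1$ and $x^ay^c\sim\bv$, then $\bv=x^iy^j$ with $i,j>1$.

{\rm (iv)} If $a,c>0$, $d>1$ and $x^ay^dx^c\sim\bv$, then $\bv=x^+y^jx^+$ with $j>1$.
\end{theorem}

\begin{proof}
Let $\bw\sim\bU_n$. By (iv), $\bw$ has no linear variables, and it deletes to $x_1^+\dots x_n^+\dots x_1^+$ and to $y_1^+\dots y_n^+\dots y_1^+$. Since $\bw(x_i,y_j)\sim x_iy_jx_iy_j$, conditions (iii) and (iv) show that $\bw$ has an $x_i$ between two occurrences of $y_j$, and a $y_j$ between two occurrences of $x_i$.

Let $P$ say that the first $x_n$ precedes the first $y_n$. Consider $\bV$, which lacks $P$. An occurrence of $y_1$ between two occurrences of $x_n$ follows the first $y_n$, and hence follows every $y_n$. So every $y_n$ precedes the last $x_n$. An occurrence of $x_1$ between two occurrences of $y_n$ therefore precedes the last $x_n$, and hence precedes the first $x_2$. Thus in $\bV$ the first $y_n$ precedes all of $x_2,\dots,x_n$.

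Delete $y_1,\dots,y_{n-1}$ from $\bU\approx\bV$. The left side now begins with $x_1^+\dots x_{n-1}^+x_n$. Insert $s$ into one of the words $x_ix_{i+1}$ with $1<i<n$. Then $\bU'(s,y_n)=sy_n^+$, while $\bV'(s,y_n)$ begins with $y_n$. This contradicts (ii).
\end{proof}

The next statement is \cite[Theorem 6.3]{OS} without its requirement that $x^{m-1}$ be an isoterm.

\begin{theorem}
Let $m\ge3$. A monoid $S$ with the following properties is NFB.

{\rm (i)} $\bU_n=x^{m-2}[Yn]x[nY]x\sim x^{m-1}[Yn]x[nY]x=\bV_n$ for all $n>1$.

{\rm (ii)} The words $xyyx$ and $x^{m-2}t_1xt_2x$ are isoterms.

{\rm (iii)} If $\bv\sim x^{m-2}yxyx$ and $x$ occurs $m$ times in $\bv$, then $\bv=x^{m-2}yxyx$.
\end{theorem}

\begin{proof}
Let $P$ say that the word equals $\bU_n$. Insert $s_1$ into $[Yn]$ and $s_2$ into $[nY]$. Then $\bU'$ deletes to the isoterm $x^{m-2}s_1xs_2x$, so $x$ occurs $m$ times in $\bV$. Now $\bV(x,y_i)=\bU(x,y_i)$ by (iii), and $\bV(y_i,y_j)=\bU(y_i,y_j)$ by (ii). Hence $\bV=\bU$, a contradiction.
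\end{proof}

\begin{theorem}[{\cite[Theorem 7.2]{OS}}]
Let $m>0$. A monoid $S$ with the following properties is NFB.

{\rm (i)} $\bU_n=x^my_1^2\dots y_n^2x\sim x^{m+1}y_1^2\dots y_n^2x=\bV_n$ for all $n>1$.

{\rm (ii)} If $0<d\le m$ and $x^{m+1-d}tx^d\sim\bv$, then $x$ occurs $m+1$ times in $\bv$.

{\rm (iii)} If $a,c>1$ and $x^ay^c\sim\bv$, then $\bv=x^iy^j$ with $i,j>1$.
\end{theorem}

\begin{proof}
Let $P$ say that $x$ occurs $m+1$ times. By (iii), $\bU$ deletes to $y_1^{e_1}\dots y_n^{e_n}$ with all $e_i>1$, and it deletes to neither $y_1^{e_1}x^{m+1}$ nor $x^{m+1}y_n^{e_n}$. So some $x$ precedes the last $y_1$, and some $x$ follows the first $y_n$. At least $n-m-2$ of the words $y_iy_{i+1}$ are subwords of $\bU$. Insert $s$ into one of them. Then $\bU'(x,s)=x^{m+1-d}sx^d$ with $0<d\le m$. By (ii), $\bV$ has $P$, a contradiction.
\end{proof}

We finish with Perkins' condition \cite[Theorem 7]{P}, in the stronger form due to Sapir.

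\begin{theorem}[{\cite[Theorem 5.1]{OS}}]
A monoid $S$ with the following properties is NFB.

{\rm (i)} $\bU_n=x[Yn]x[nY]\sim x[nY]x[Yn]=\bV_n$ for all $n>1$.

{\rm (ii)} $xyxy\not\sim xyyx$.

{\rm (iii)} The words $xytyx$ and $xtyxy$ are isoterms.
\end{theorem}

\begin{proof}
Put $y=y_1$. Let $P$ say that the word has the form $x\bA x\bB$, where $\bA$ and $\bB$ are rearrangements of $[Yn]$ and $\bA$ begins with $y$. Condition (i) gives $abba\sim baab$. By (ii), $\bU=x\bA x\bB$ therefore deletes to no word $y_iy_jy_iy_j$ with $i\ne j$. So $\bB$ is the reverse of $\bA$.

Insert $s_1$ into $\bA$ and $s_2$ into $\bB$. Then $\bU'$ deletes to $xys_1xs_2y$. By Fact \ref{small}(iii), $\bV'$ deletes to $xs_1xs_2$, $ys_1y$ and $ys_2y$. It does not delete to the isoterm $yxs_1xy$. Hence $\bV'$ also deletes to $xys_1xs_2y$.

Let $z=y_i$ with $i>1$. The word $\bU'$ deletes to one of the isoterms $xs_1zxz$ and $yzs_1zy$, and $\bV'$ deletes to the same one. In the second case $\bV'(x,z,s_1)$ begins with $xzs_1$ and cannot be the isoterm $xzs_1zx$. In both cases, $\bV(x,z)=xzxz$ and the first $y$ precedes the first $z$ in $\bV$. So $\bV$ has $P$, a contradiction.
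\end{proof}

The only sufficient condition of \cite{OS} that we have not treated is its Theorem 5.2, which concerns semigroups that are not monoids.

\end{document}
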